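\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\DD}{\bm{\Delta}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Screening of the scattered neutrino halo in supernovae}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the size of the potential produced by scattered ``halo'' neutrinos in a supernova can greatly overstate their ability to change flavor. For every stationary, spherically symmetric solution of the nonlinear two-flavor kinetic equations, including masses, mixing, and backward and multiple scattering, the halo is equivalent to one scalar function added to the bulb model, up to an explicitly bounded remainder. Where matter dominates the refraction, the flavor-changing part of this term is reduced by the ratio of neutrino to electron density, and the resulting criterion for the bulb model does not depend on the normalization of the matter density. In a dense limit that allows any ratio of halo to bulb potential, the scalar function follows from a classical transport equation. Without spatial symmetry, we bound the off-diagonal halo potential of stationary solutions and the flavor conversion of time-dependent massless ones.
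\end{abstract}

\maketitle

In this letter we identify the part of the scattered neutrino potential in a core-collapse supernova that is able to change flavor. Neutrinos from the proto-neutron star heat the matter behind the stalled shock and set the composition of the ejecta. Both processes depend on flavor, which evolves collectively because neutrinos refract on one another~\cite{Duan06,Hannestad06,Duan10,Fiorillo26}. This refraction is weak between nearly parallel trajectories, so it fades quickly in the ``bulb'' model, where all neutrinos stream freely from a sphere of radius $R$. Cherry \emph{et al.}~\cite{Cherry12} noticed that the few neutrinos scattered in the envelope, the ``halo,'' escape this suppression. They compared the largest possible magnitudes of the halo and bulb potentials, found that the halo often wins during shock revival, and proposed the limit $\rho\ll\rho_{\tau=1}(R/r)^3$ for trusting the bulb model. They left open how much of the halo potential survives phase averaging, and how to treat the feedback from inward-moving neutrinos.

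The closest later work is that of Sarikas \emph{et al.}~\cite{Sarikas12}. In a linear analysis without the inward flux, they found that the multi-angle matter effect~\cite{Esteban08} keeps an accretion-phase model stable, and they remarked that the neutrino and electron densities are the quantities to compare. Nonlinear studies have been numerical, and have kept either the outgoing halo~\cite{Cherry13,Zaizen20} or a single backward angle~\cite{Cirigliano18}. The halo can also trigger fast instabilities~\cite{Morinaga20,Zaizen21}, which convert little flavor in massless simulations when the backward population is small~\cite{Abbar22}. We know of no earlier analytic reduction of the nonlinear, multi-angle problem with inward-moving neutrinos. We give one here, with error bounds.

We use the mean-field kinetic equation for two flavors~\cite{Sigl93}. The index $a$ runs over finitely many energy groups of neutrinos and antineutrinos; no constant below depends on their number. Let $\vv P_a$ be the polarization vector of the density matrix, multiplied by $\sqrt2G_{\rm F}$ and, for antineutrinos, by $-1$. With the isotropic, flavor-blind scattering of Ref.~\cite{Cherry12},
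\begin{align}
(\partial_t+\vv v\cdot\nabla)\vv P_a={}&(\omega_a\vv B+\lambda\vv L+\vv V)\times\vv P_a\nonumber\\
&-\kappa_a\big(\vv P_a-\langle\vv P_a\rangle\big),\label{QKE}
\end{align}
where $\vv V=\sum_a\int d\vv v'\,(1-\vv v\cdot\vv v')\vv P_a(\vv v')$. The unit vectors $\vv B$ and $\vv L$ are the mass and flavor axes, $\omega_a=\pm\delta m^2/2E_a$, $\lambda=\sqrt2G_{\rm F}n_e$, and $\kappa_a$ is the opacity. The angular measure is $d\vv v=du\,d\varphi/2\pi$, with $u$ the radial direction cosine, and $\langle\cdot\rangle$ is the average over directions. We write $\omega=\max|\omega_a|$ and $\kappa=\max\kappa_a$. We take $\vv P_a$ and $\kappa_a$ to be bounded and $\lambda$ to be Lipschitz; a shock is handled by working on either side of it.

Split $\vv P_a=\vv P^b_a+\vv P^h_a$ into bulb neutrinos, which have not scattered since leaving the radius $R$, and halo neutrinos, which have. The gain term $\kappa_a\langle\vv P_a\rangle$ feeds only the halo. Precession preserves length, so $|\vv P_a^{b,h}|\le I_a^{b,h}$, where $I_a^{b,h}$ solve the transport problem without precession, with the lengths of the incoming vectors as boundary data. Define
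\begin{equation}
n_{b,h}=\sum_a\!\int\! d\vv v\,I_a^{b,h},\quad
H_{b,h}=\sum_a\!\int\! d\vv v\,(1-u)I_a^{b,h},
\end{equation}
with $n=n_b+n_h$ and $H=H_b+H_h$. These quantities are known before any oscillation calculation is done. The ratio $H_h/H_b$ is the measure used in Ref.~\cite{Cherry12}, evaluated for a radial neutrino and counting only the excess of one flavor over the other.

Consider first a stationary solution that depends only on $r$ and $u$, so that $\vv v\cdot\nabla$ becomes
\[
\LL=u\,\partial_r+r^{-1}(1-u^2)\,\partial_u .
\]
Let $\vv N$, $\vv F$ and $\vv W$ be the integrals over $u$ of $\sum\vv P_a$, $\sum u\vv P_a$ and $\sum\omega_a\vv P_a$. Labels $a$, $b$ or $h$ select the corresponding part. Put
\begin{equation}
\DD=\vv N-\vv F,\qquad \vv M=\lambda\vv L+\vv F=\Omega\,\vv m,
\end{equation}
with $|\vv m|=1$. Then $\DD_h$ is the halo potential seen by a radial neutrino, and $|\DD_h|\le H_h\le2n_h$. We go to the frame that turns about $\vv L$ through the angle $\int\lambda\,dr$~\cite{DFQ06}, in which $\vv B$ is an $r$-dependent unit vector. Since $\vv V=\vv N-u\vv F$, Eq.~\ref{QKE} becomes, exactly,
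\begin{align}
\LL\vv P_a={}&\big[\omega_a\vv B+(1-u)\vv M+\DD\big]\times\vv P_a\nonumber\\
&-\kappa_a\big(\vv P_a-\langle\vv P_a\rangle\big).\label{frame}
\end{align}

The physical idea can be read from Eq.~\ref{frame}. A neutrino at a large angle contributes strongly to $\DD$, but the same factor $1-u$ makes it precess rapidly about $\vv M$. This axis is common to all directions and energies, so only the component of the halo along $\vv M$ should matter.

The axis itself moves slowly. Summing Eq.~\ref{frame} over $a$ and integrating over $u$ gives the flux law (cf.\ Ref.~\cite{Abbar19})
\begin{equation}
\vv F'+2\vv F/r=\vv B\times\vv W+\lambda\vv L\times\DD ,\label{flux}
\end{equation}
where a prime denotes $d/dr$. Hence $|\vv M'|\le|\lambda'|+(2/r+\omega)n+\lambda H$. We collect the slow rates in
\begin{equation}
\Gamma=\omega+H+2/r+|\vv M'|/\Omega .\label{Gamma}
\end{equation}
The fast rate obeys $\Omega\ge\lambda-n$. If the mixing angle is neglected, Eq.~\ref{flux} also shows that $r^2\vv L\cdot\vv F$ is constant, and then $\Omega\ge\lambda$ whenever the net electron lepton flux is outward. In either case $\Gamma$ is bounded by quantities that do not depend on the flavor evolution.

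Our main result holds pointwise, for every solution, wherever $\Omega>n_h$. Define
\begin{equation}
\eta=\frac{\vv M\cdot\DD_h}{\Omega^2},\qquad
\vv X=\frac{\vv F_h\times\vv M}{\Omega^2},
\end{equation}
and let $\RR(r)=\exp(\vv X\times)$. This is a rotation through an angle of at most $\epsilon=n_h/\Omega$, so it changes no flavor probability by more than $\epsilon/2$. \emph{The rotated bulb vectors $\tilde{\vv P}_a=\RR^{-1}\vv P^b_a$ obey}
\begin{align}
\LL\tilde{\vv P}_a={}&\big[\omega_a\vv B+(1-u+\eta)\tilde{\vv M}+\tilde\DD+\vv E_a\big]\times\tilde{\vv P}_a\nonumber\\
&-\kappa_a\tilde{\vv P}_a,\label{reduced}
\end{align}
\emph{where $\tilde{\vv M}=\lambda\vv L+\tilde{\vv F}$ and $\tilde\DD$ are built from the $\tilde{\vv P}_a$ alone, and}
\begin{equation}
|\vv E_a|\le\Big(4+\frac{\lambda}{\Omega}\Big)\Big[(1-u)\,n_h+\frac{\Gamma n_h+\kappa n_b}{\Omega}\Big].\label{remainder}
\end{equation}
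With $\eta=0$ and $\vv E_a=0$, Eq.~\ref{reduced} is the multi-angle bulb model with attenuation. Both terms of Eq.~\ref{remainder} are far below the naive halo potential $n_h$ when $r\gg R$ and $\Gamma\ll\Omega$, because $1-u\le R^2/r^2$ on bulb trajectories and $\kappa n_b$ is typically of order $n_h/r$.

To prove this, integrate the halo part of Eq.~\ref{frame} over $u$ and sum over $a$. Rescattering within the halo cancels, leaving
\begin{align}
\vv F_h'&=\vv M\times\DD_h+\vv s,\label{haloflux}\\
\vv s&=\vv B\times\vv W_h+\DD\times\vv N_h-\frac{2\vv F_h}{r}+\sum_a\kappa_a\vv N^b_a .\nonumber
\end{align}
Let $\vv G=\vv M/\Omega^2$, for which $|\vv G'|=|\vv M'|/\Omega^2$. Cross Eq.~\ref{haloflux} with $\vv G$ and use $\vv G\times(\vv M\times\DD_h)=\eta\vv M-\DD_h$. This gives the identity
\begin{equation}
\DD_h=\eta\vv M+\vv X'+\vv y,\qquad \vv y=\vv G\times\vv s-\vv F_h\times\vv G' ,\label{identity}
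\end{equation}
and Eq.~\ref{Gamma} gives $|\vv y|\le y_0\equiv(\Gamma n_h+\kappa n_b)/\Omega$. Apart from $\vv y$, the halo potential transverse to $\vv M$ is therefore the derivative of the small vector $\vv X$.

Such a term can be rotated away, as in a Schrieffer--Wolff transformation~\cite{SW66}. We have $\RR^{-1}\RR'=\bm\Xi\times$, with $\bm\Xi=\int_0^1dt\,e^{-t\vv X\times}\vv X'$. Insert $\vv P_a^b=\RR\tilde{\vv P}_a$ and Eq.~\ref{identity} into the bulb part of Eq.~\ref{frame}. The result is Eq.~\ref{reduced}, with
\begin{align}
\vv E_a={}&\omega_a(\RR^{-1}-1)\vv B+\RR^{-1}\vv y+\big(\RR^{-1}\vv X'-u\bm\Xi\big)\nonumber\\
&+(1-u+\eta)\big[\lambda(\RR^{-1}-1)\vv L+\RR^{-1}\vv F_h\big].
\end{align}
Now $\|\RR^{-1}-1\|\le\epsilon$, $|\bm\Xi|\le|\vv X'|$ and $|\RR^{-1}\vv X'-\bm\Xi|\le\epsilon|\vv X'|/2$. Also $|\eta|\le H_h/\Omega$, and Eq.~\ref{identity} gives $|\vv X'|\le H_h+y_0$. With $\beta=\lambda/\Omega$,
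\begin{align*}
|\vv E_a|\le{}&\epsilon\omega+y_0+(1-u+\epsilon/2)(H_h+y_0)\\
&+(1+\beta)\big[(1-u)n_h+\epsilon H_h\big].
\end{align*}
Using $H_h\le2n_h$, $\epsilon(\omega+H_h)\le y_0$, $\epsilon\le1$ and $1-u\le1$, the right side is at most $(3+\beta)(1-u)n_h+(4+\beta)y_0$. This proves Eq.~\ref{remainder}. The proof used only that scattering conserves each flavor, so it also covers anisotropic cross sections.

The halo term that remains has two parts. The first, $\eta\lambda\vv L$, is diagonal in flavor and changes the matter potential by the fraction $|\eta|\le2\epsilon$. The second, $\eta\tilde{\vv F}$, is the only one that can change flavor. It replaces the coupling $1-uu'$ between two bulb trajectories by $1-uu'+\eta u'$, and its size is at most $H_hn_b/\Omega$. For an optically thin halo, the measure of importance is therefore
\begin{equation}
\mathcal S=\frac{n_b}{\Omega}\,\frac{H_h}{H_b}\label{S}
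\end{equation}
instead of $H_h/H_b$. Where matter dominates $\vv M$, the extra factor is the ratio of the neutrino flavor excess to the electron density. This gives the remark of Ref.~\cite{Sarikas12} a precise, nonlinear form. Where $n_b\gtrsim\Omega$ the halo is not weakened, but the reduction still holds.

We next show that the transverse halo potential is itself small on average, and we determine $\eta$. Take any shell $r_1\le r\le r_2$ in which $\Omega\ge\Omega_0>0$, with arbitrary neutrinos entering at both ends. An overbar denotes the average over $r$, $\|\cdot\|$ is the norm in $L^2(du)$, and $\tau$ is the largest optical depth of a straight segment in the shell. Let $J_a$ be a constant that bounds both $\|I_a^h\|$ and $r\kappa_a\int du\,(I_a^b+I_a^h)$, and put
\[
J=\sum_aJ_a,\qquad \Gamma_0=\frac1{r_2-r_1}+\max_r\Big(\Gamma+\kappa+\frac1r\Big).
\]
Let the scalars $f_a$ solve the classical transport equation
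\begin{equation}
\LL f_a=-\kappa_a\big(f_a-\langle f_a\rangle\big)+\kappa_a\,\vv m\cdot\langle\vv P_a^b\rangle,\label{scalar}
\end{equation}
with $f_a=\vv m\cdot\vv P^h_a$ for directions entering the shell, and define $\eta_{\rm cl}$ by $\eta_{\rm cl}\Omega=\sum_a\int du\,(1-u)f_a$. \emph{Then every solution satisfies}
\begin{align}
\Big(\overline{|\DD_h-\eta\vv M|^2}\Big)^{1/2}&\le6J\sqrt{\Gamma_0/\Omega_0},\label{align}\\
\overline{\Omega\,|\eta-\eta_{\rm cl}|}&\le18\,e^\tau\,\frac{r_2^3\Gamma_0}{r_1^2}\,J\sqrt{\Gamma_0/\Omega_0}.\label{closure}
\end{align}

Both bounds follow from one estimate. Let $\phi(r,u)$ be a weight with $|\phi|\le1$ and $|\LL\phi|\le\Lambda$, and let $\vv Y_a[\phi]$ be the part of $\int du\,\phi\vv P^h_a$ perpendicular to $\vv m$. We claim that
\begin{equation}
\overline{|\vv Y_a[\phi]|^2}\le2\pi J_a^2\,(\Gamma_0+\Lambda)/\Omega_0 .\label{lemma}
\end{equation}
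This is a velocity averaging inequality~\cite{Golse88}. We prove it by a commutator method, in the spirit of Refs.~\cite{Jabin20,Arsenio20}.

Complete $\vv m$ to a right-handed orthonormal frame, and transport $\vv e=\vv e_1+i\vv e_2$ by $\vv e'=-(\vv e\cdot\vv m')\vv m$. Put $z=\phi\,e^{i\int\Omega dr}\,\vv e\cdot\vv P_a^h$, so that $\|z\|\le J_a$ and $|\int z\,du|=|\vv Y_a[\phi]|$. Equation~\ref{frame} gives $\LL z=i\Omega z+q$, where $q$ collects the slow precession, the collisions, and the derivatives of $\phi$ and $\vv e$. Thus
\begin{align*}
\|q\|&\le(\omega+H+\kappa+1/r+\Lambda+|\vv m'|)J_a\\
&\le(\Gamma+\kappa+\Lambda-1/r)J_a .
\end{align*}
Let $A$ be the finite Hilbert transform on $[-1,1]$, with principal-value kernel $1/[i\pi(u-u')]$. It is self-adjoint, its norm is at most 1, and $i(uA-Au)z=\pi^{-1}\int z\,du$. An integration by parts, together with
\[
-\partial_{u'}\frac{u(1-u'^2)}{u-u'}-\partial_u\frac{u'(1-u^2)}{u-u'}=\frac{3uu'-1}{u-u'},
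\]
shows that $2\,{\rm Re}\,(Auz,(1-u^2)\partial_uz)=(z,(3uAu-A)z)$, where $(\cdot,\cdot)$ is the inner product in $L^2(du)$. Differentiating $T=(uz,Auz)$ with respect to $r$ therefore gives
\begin{equation}
\frac\Omega\pi\Big|\int\! z\,du\Big|^2=T'+\frac{3T-(z,Az)}{r}-2\,{\rm Re}\,(Auz,q).\label{virial}
\end{equation}
No derivative in $u$ remains, so the identity extends by mollification from smooth $z$ to any $z$ for which $z$ and $q$ are square integrable. Since $|T|\le J_a^2$, its right side is at most $T'+2(\Gamma+\kappa+\Lambda+1/r)J_a^2$. Integration over the shell proves Eq.~\ref{lemma}.

For Eq.~\ref{align}, take $\phi=(1-u)/2$, which allows $\Lambda=\Gamma_0/6$, and sum over $a$. The constant is $2\sqrt{7\pi/3}<6$.

For Eq.~\ref{closure}, note that $d_a=\vv m\cdot\vv P_a^h-f_a$ vanishes for entering directions and obeys
\[
\LL d_a+\kappa_a(d_a-\langle d_a\rangle)=\vv P^h_a\cdot\big[u\vv m'+\vv m\times(\omega_a\vv B+\DD)\big].
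\]
Both vectors in the bracket are perpendicular to $\vv m$ and no longer than $\Gamma_0$. Let $\chi(r)$ be the sign of $\eta-\eta_{\rm cl}$, and let $\psi_a$ solve the adjoint problem
\[
-\LL\psi_a+\kappa_a(\psi_a-\langle\psi_a\rangle)=\chi\,(1-u),
\]
with $\psi_a=0$ for directions leaving the shell. Because $\LL[r(1-u)]=-(1-u)$, the integral of $1-u$ along any segment is at most $2r_2$. Integrating along rays gives $\sup|\psi_a|\le2r_2+(1-e^{-\tau})\sup|\psi_a|$, that is, $|\psi_a|\le\Psi\equiv2r_2e^\tau$. The weights $\phi_a=\psi_a/\Psi$ and $u\phi_a$ then satisfy the hypotheses of Eq.~\ref{lemma} with $\Lambda=2\Gamma_0$. The operator $\LL$ is antisymmetric for the measure $r^2dr\,du$, and the boundary terms vanish, so
\[
r_1^2\;\overline{\Omega|\eta-\eta_{\rm cl}|}\le r_2^2\,\Psi\,\Gamma_0\sum_a\Big(\overline{|\vv Y_a[u\phi_a]|}+\overline{|\vv Y_a[\phi_a]|}\Big).
\]
Equation~\ref{lemma} now yields Eq.~\ref{closure}, with the constant $4\sqrt{6\pi}<18$.

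These bounds single out a limit in which the halo problem closes. Fix the shell, the $\omega_a$ and the entering halo. Scale $\lambda$ and $n_b$ as $1/\delta$, with $\lambda\ge2n$, and scale $R^2$ and $\kappa_a$ as $\delta$. Then $H_b$, $H_h$, $J$ and $\Gamma_0$ stay finite as $\delta\to0$, and $H_h/H_b$ can take any value. The remainder $\vv E_a$ is $O(\delta)$, and the errors in Eqs.~\ref{align} and \ref{closure} are $O(\delta^{1/2})$. Replacing $\vv M$ and $\vv P^b_a$ by $\tilde{\vv M}$ and $\tilde{\vv P}_a$ in Eq.~\ref{scalar} costs a further $O(\delta)$. Equations~\ref{reduced} and \ref{scalar} therefore form a closed system, which all solutions satisfy in the limit. Feedback from large radii survives, but it is carried by scalars that have no oscillation phase.

For single scattering, and with the shadow of the core neglected, Eq.~\ref{scalar} reduces to a quadrature. A sphere of radius $xr$ that emits isotropically at unit rate produces at $r$ a density minus a flux equal to $K(x)/4\pi r^2$, where
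\[
K(x)=\frac1{2x}\ln\Big|\frac{1+x}{1-x}\Big|-\Theta(1-x).
\]
It follows that
\begin{equation}
\eta_{\rm cl}\,\Omega=r\int dx\,x^2K(x)\sum_a\big[\kappa_a\,\vv m\cdot\vv N_a^b\big]_{xr}.\label{quad}
\end{equation}
Before conversion begins, $\eta_{\rm cl}$ has the sign of the lepton number weighted by the cross section. It is negative when antineutrinos scatter more often than neutrinos, the situation found ahead of the shock in Ref.~\cite{Morinaga20}. The halo then opposes the bulb self-coupling, whereas its maximum magnitude can only add to it.

Now take $r\gg R$ and a baryon density $n_B\propto r^{-p}$ with $1<p<3$; the corresponding halo intensity was derived in Ref.~\cite{Sarikas12}. Let $\Phi$ be the emission rate of the flavor excess and $\sigma$ its mean cross section per baryon. The same quadrature gives $H_h=c_p\,\sigma n_Br\,n_b$, and termwise integration of the series for $K$ gives
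\[
c_p=\int_0^\infty\! dx\,x^{-p}K(x)=\frac{\pi}{2p}\tan\frac{\pi p}2+\frac1{p-1}.
\]
In particular $c_2=1$. A uniformly bright bulb has $H_b=n_bR^2/4r^2$, with $n_b=\sqrt2G_{\rm F}\Phi/4\pi r^2$. Where $\Omega\simeq\lambda=\sqrt2G_{\rm F}Y_en_B$, Eq.~\ref{S} becomes
\begin{equation}
\mathcal S\simeq\frac r{r_*},\qquad r_*=\frac{\pi Y_eR^2}{c_p\,\sigma\Phi}.\label{rstar}
\end{equation}
The matter density has dropped out. Denser matter scatters more neutrinos, but it holds them to the flavor axis more firmly in the same proportion. The limit on density in Ref.~\cite{Cherry12} is replaced by a limit on radius, $r\ll r_*$, within which the halo remains subdominant.

As an illustration, take $R=50$~km, $Y_e=0.5$, $\sigma=5\times10^{-42}\,{\rm cm^2}$, $\Phi=10^{57}\,{\rm s^{-1}}$ and $\rho=10^8\,{\rm g\,cm^{-3}}(300\,{\rm km}/r)^2$. Then $H_h$ overtakes $H_b$ near 230~km, while $r_*\simeq2400$~km. Coherent scattering on nuclei raises $\sigma$ and lowers $r_*$ accordingly. Our worst-case constants are generous. The $\nu\nu$ terms of Eq.~\ref{remainder} amount to about $10(n_h/n_b)(1+\mathcal S)H_b$, and $n_h/n_b\simeq0.05$ in this example, so percent-level accuracy is guaranteed only for thinner envelopes. Equation~\ref{closure} needs $\Gamma_0^3r^2\ll\Omega_0$, which the example does not satisfy. There Eq.~\ref{quad} is a leading-order formula without a useful error bound. The criterion in Eq.~\ref{S} does not rely on it.

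Real envelopes are not spherical, and Ref.~\cite{Cherry12} suggested that inhomogeneity might leave phase averaging incomplete. A weaker form of screening nevertheless holds for stationary solutions in any geometry. Take a ball of radius $\ell$ about a point $\vv x_0$ of the envelope. Let $w$ be its lowest Dirichlet mode, extended by zero, with $\int w^2d^3x=1$ and $\int|\nabla w|^2d^3x=\pi^2/\ell^2$. Let $V_h^\perp$ be the flavor off-diagonal halo potential seen in a fixed direction $\vv v_0$, and let $J_*$ bound the $L^2(d\vv v)$ norm of $(1-\vv v\cdot\vv v_0)\sum_aI_a^h$ in the ball. \emph{Then}
\begin{equation}
\int w^2|V_h^\perp|^2d^3x\le\frac{4\pi}{\lambda(\vv x_0)}\,J_*\big(\Gamma_*J_*+\kappa n\big),\label{threeD}
\end{equation}
\emph{where $\Gamma_*=2n+\omega+\kappa+\ell|\nabla\lambda|+\pi/\ell$, with each quantity at its maximum in the ball.}

To see this, work in the original frame, let components 1 and 2 be perpendicular to $\vv L$, and set
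\[
z=w\,(1-\vv v\cdot\vv v_0)\sum_a(P^h_{a,1}+iP^h_{a,2}).
\]
With $\lambda_0=\lambda(\vv x_0)$, Eq.~\ref{QKE} reads $\vv v\cdot\nabla z=i\lambda_0z+q$. Since $|\vv V|\le2n$, the norms over position and direction obey $\|z\|\le J_*$ and $\|q\|\le\Gamma_*J_*+\kappa n$. After a Fourier transform in $\vv x$, the Cauchy--Schwarz inequality gives, for any $\zeta>0$,
\[
\Big|\!\int\!\hat z\,d\vv v\Big|^2\le\int_{-1}^1\!\frac{du}{(ku-\lambda_0)^2+\zeta^2}\int\!\big(|\hat q|^2+\zeta^2|\hat z|^2\big)d\vv v .
\]
The first factor is at most $\pi/k\zeta$ for $k\ge\lambda_0/2$, and at most $2/\lambda_0\zeta$ for $k<\lambda_0/2$. In both cases it is at most $2\pi/\lambda_0\zeta$. Integrating over $\vv k$ and choosing $\zeta=\|q\|/\|z\|$ proves Eq.~\ref{threeD}. When $2n$ dominates $\Gamma_*$, the root mean square of $V_h^\perp$ is thus at most about $(8\pi n/\lambda)^{1/2}J_*$. This improves on the maximum magnitude once $n/\lambda\lesssim10^{-2}$, whatever the shape of the matter distribution.

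Stationarity cannot simply be dropped from these statements. If $\vv B\parallel\vv L$, a solution that turns about $\vv L$ at frequency $\varpi$ is a stationary solution with $\lambda$ replaced by $\lambda-\varpi$, so a pulsation can cancel the matter potential locally~\cite{AbbarDuan15,Dasgupta15}. Our bounds apply to such solutions with $|\lambda-\varpi|$ in place of $\lambda$, and they lose their force where $\Omega$ is small. Matter gradients are known to hinder weak time-dependent instabilities~\cite{Bhattacharyya25,Fiorillo26b}. In the massless limit, which describes fast conversion, we can bound their nonlinear outcome directly. Lepton number conservation is a familiar constraint there~\cite{Zaizen23,Fiorillo24}; we apply it to whole scattering histories.

Set $\omega_a=0$, allow any geometry and time dependence, and follow an initially empty envelope up to any time $t_1$. Let neutrinos enter with $\vv P_a=j_a\bm\xi$. Here $j_a$ is the signed flavor excess, and the unit vector $\bm\xi$ is common to all groups. It carries a seed $(1-\vv L\cdot\bm\xi)/2\le\mathcal P_0$. The precession vector in Eq.~\ref{QKE} is now the same for all $a$. Expanding in the number of scatterings therefore writes the solution as a sum over broken paths $\gamma$, each with one rotation $\RR_\gamma$ and one conversion probability $\mathcal P(\gamma)=(1-\vv L\cdot\RR_\gamma\bm\xi)/2$.

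Weight each path, from entry until exit or time $t_1$, by $j_a$ times its classical probability, and sum over $a$. This defines a signed measure with positive and negative parts $\mu_\pm$, of total weights $|\mu_\pm|$. It does not depend on the flavor evolution. \emph{Every solution obeys}
\begin{equation}
\int\mathcal P\,d\mu_+\le|\mu_-|+\mathcal P_0\,|\mu_+| .\label{paths}
\end{equation}
Indeed, project Eq.~\ref{QKE} on $\vv L$, sum over $a$ and integrate over $\vv v$. The matter and collision terms vanish, and the $\nu\nu$ term vanishes by the symmetry of $1-\vv v\cdot\vv v'$. The lepton number at the ends of the paths thus equals that at their starts, so $\int\mathcal P\,d(\mu_+-\mu_-)\le\mathcal P_0|\mu_+|$. Equation~\ref{paths} follows from $\mathcal P\le1$.

Suppose that on each unscattered path the net lepton number is at least a fraction $\alpha>0$ of the unsigned flavor excess. Then $\mu_-$ is carried by scattered paths alone. Let $N_0$ and $N_{\rm sc}$ be the total unsigned weights of unscattered and scattered paths. For a vanishing seed, the mean conversion probability of the unscattered flavor excess is at most
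\begin{equation}
\frac{|\mu_-|}{\alpha N_0}\le\frac{N_{\rm sc}}{\alpha N_0},
\end{equation}
which is of order $\tau/\alpha$ in a thin envelope. Neither the growth rate nor $H_h/H_b$ appears. The suppression seen numerically in periodic one-dimensional boxes~\cite{Abbar22} therefore holds in any open geometry, with energy-dependent multiple scattering, and for all times.

Some questions remain outside these results. Equations~\ref{remainder} and \ref{closure} bound errors in the equations of motion, and an instability can amplify a small error; we have not proved that stationary solutions are unique or stable. With three flavors the electron potential does not split $\nu_\mu$ from $\nu_\tau$, so that sector needs a separate treatment. We also have no bound for general time dependence together with nonzero masses, which is where a large halo effect may still be found. In the stationary spherical problem, however, the halo adds one function of radius to the bulb model, and in dense matter its flavor-changing strength is set by the neutrino flux and cross section rather than by the mass of the envelope.

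\end{document}
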